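\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\hatc}{\hat{\mathbb C}}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of uniformization for UNC-domains]
{A short proof of the uniformization theorem for uniformly non-collinear domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

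\begin{document}

\begin{abstract}
We give a short proof of a theorem of Li and Rajala: if the complementary
components of a domain $\Omega\subset\hatc$ are \emph{uniformly non-collinear}
and obey a \emph{packing condition}, then $\Omega$ can be mapped conformally
onto a \emph{circle domain} so that points correspond to points and
non-trivial components to disks.

The new ingredient is a test function obtained by composing $1$-Lipschitz maps
of the plane, three for each component. It replaces the selection of
components and the surgery on paths in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

This note deals with conformal maps from subdomains of the Riemann sphere
$\hatc$ onto \emph{circle domains}, whose complementary components are closed
round disks and points.

Koebe asked in 1908 whether every domain admits such a map, and he settled the
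finitely connected case in \cite{Koe20}. The countably connected case is due to
He and Schramm \cite{HS93}, and a proof for all domains has been announced in
\cite{Ope26}.

These results do not say that the map matches points with points and
non-trivial components with disks, and in general this cannot be arranged; see
\cite[Theorem 1.3]{LR26}. Schramm \cite{Sch95} obtained the stronger conclusion
for \emph{cofat domains} by means of his \emph{transboundary modulus}. Esmayli
and Rajala \cite{ER24} obtained it when the complementary components contain
large \emph{quasitripods} and obey a packing condition, and Karafyllia and
Ntalampekos \cite{KN26} obtained it for \emph{John domains}.

Li and Rajala \cite{LR26} recently found a common generalization of the
theorems of Schramm and Esmayli--Rajala. To our knowledge, theirs is the only
proof so far. Our purpose is to give a simpler one.

\subsection{Main result}

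For a domain $G\subset\hatc$, let $\mathcal C(G)$ be the set of components of
$\hatc\setminus G$. It splits into the set $\mathcal C_P(G)$ of \emph{point
components} and the set $\mathcal C_N(G)$ of \emph{non-trivial components}.
Collapsing each component to a point gives a quotient map
$\pi_G\colon\hatc\to\hat G$. We use the standard facts that $\hat G$ is a
topological sphere and that a conformal map $f\colon G\to G'$ extends to a
homeomorphism $\hat f\colon\hat G\to\hat G'$; see \cite{Sch95,ER24}. Elements of
$\hat G$ are also viewed as subsets of $\hatc$.

\begin{definition}[\cite{LR26}]
Let $0<\varepsilon\le1$. A domain $\Omega\subset\hatc$ containing $\infty$ is
\emph{$\varepsilon$-uniformly non-collinear}, or \emph{$\varepsilon$-UNC}, if
each $p\in\mathcal C_N(\Omega)$ contains the vertices of a solid triangle
$\triangle_p$ with
\begin{equation}\label{eq:unc}
\area(\triangle_p)\ge\varepsilon\diam(p)^2 .
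\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{LR26}}]\label{thm:main}
Suppose that $\Omega$ is $\varepsilon$-UNC for some $\varepsilon$, and that for
some $N\ge1$ the packing condition
\begin{equation}\label{eq:packing}
\card\{p\in\mathcal C_N(\Omega):\ \diam(p)\ge r,\ p\cap\D(z_0,r)\ne\emptyset\}\le N
\end{equation}
holds for all $z_0\in\C$ and $r>0$. Then some conformal map $f$ from $\Omega$
onto a circle domain $D$ satisfies
\[
\hat f(\mathcal C_N(\Omega))=\mathcal C_N(D)\quad\text{and}\quad
\hat f(\mathcal C_P(\Omega))=\mathcal C_P(D).
\]
\end{theorem}

\subsection{Additional comments}

As in \cite{Sch95,ER24,KN26,LR26}, we approximate $\Omega$ from outside by
finitely connected domains. The limit is controlled by an estimate that does
not depend on the number of components, here Theorem \ref{thm:key}. The
obstacle to such an estimate is that $\sum\diam(p)^2$ may diverge.

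Li and Rajala, developing the method of \cite{ER24}, select ``exposed''
components by a greedy procedure and give weight zero to the remaining
``buried'' ones. They must then show that every path makes up for the lost
weight. This takes up most of \cite[Sections 4 and 5]{LR26}, where the buried
components on a path are grouped into bundles and the path is cut up in an
induction with three cases.

We select no components and cut no paths. A component $p$ and an edge of
$\triangle_p$ enclose a \emph{pocket}. On the pocket we apply a $1$-Lipschitz
map that is the identity near the edge and contracts by a factor $1-\eta$ near
the center of $\triangle_p$. Doing this for all pockets, from the smallest to
the largest, gives a map $U$ that is discontinuous only on the components.
Roughly speaking, $U$ shrinks a component lying under $i$ larger ones by the
factor $(1-\eta)^i$, so the divergent sum becomes a geometric series. The
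resulting bound has order $N\varepsilon^{-6}$, compared with
$N\varepsilon^{-75}$ in \cite[Proposition 4.7]{LR26}.

The geometric insight that a path which avoids $p$ and visits the center of
$\triangle_p$ makes a detour belongs to \cite{LR26}, and in the case of
quasitripods to \cite{ER24}. Our Lemmas \ref{lem:pockets} and \ref{lem:Phi} are
the counterparts of \cite[Lemmas 4.4 and 4.3]{LR26}. Sections \ref{sec:energy}
and \ref{sec:main} follow the known approximation argument, in particular
\cite[Section 3]{ER24}, with functions in place of path families; we include
the details. What is new is the construction of $U$ and its analysis in Section
\ref{sec:key}. Beyond textbook facts, we use only Koebe's theorem for finitely
connected domains and the theorems of Janiszewski and Kirszbraun, each stated
where it is needed.

\section{Transboundary energy}\label{sec:energy}

In this section all domains are finitely connected and contain $\infty$. A
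\emph{test function} on $G$ is a locally Lipschitz function $u\colon G\to[0,1]$
that vanishes near $\infty$. For $x\in\hat G$, let $u[x]$ be the set of all
limits of sequences $u(z_m)$, where $z_m\in G$ and $z_m\to x$ in $\hat G$. For
$p\in\mathcal C(G)$ we put $\osc_pu:=\diam u[p]$. We say that $u$
\emph{attains} the value $c$ on a set $\sigma\subset\C$ if $c\in u[x]$ for some
$x\in\pi_G(\sigma)$.

\begin{definition}
The \emph{transboundary energy} of $u$ on a Borel set $W\subset\C$ is
\[
\En(u;W):=\int_{G\cap W}|\nabla u|^2\,dA
+\sum_{p\in\mathcal C(G),\ p\cap W\ne\emptyset}(\osc_pu)^2 ,
\]
and $\En(u):=\En(u;\C)$.
\end{definition}

This is the energy that corresponds to Schramm's modulus \cite{Sch95}; see
\cite{HPR26} for the associated capacity. If $f\colon G\to D$ is conformal,
$f(\infty)=\infty$, and $v=u\circ f^{-1}$, then
\begin{equation}\label{eq:invariance}
\int_D|\nabla v|^2\,dA=\int_G|\nabla u|^2\,dA
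\quad\text{and}\quad v[\hat f(x)]=u[x]\ \text{ for }x\in\hat G .
\end{equation}
In particular, $\En(v)=\En(u)$.

\begin{lemma}\label{lem:crossing}
Let $f,u,v$ be as above, and let $I\subset\C$ be a segment with endpoints
$z\in G$ and $a\in\C$. Suppose that $u=c$ at all points of $G$ near $I$. Then
$v$ attains $c$ on every line or circle $\sigma$ that separates $f(z)$ from
$\hat f(\pi_G(a))$.
\end{lemma}

\begin{proof}
Since $z\in G$, a component $p$ that meets $I$ does so at some point of
$\partial p\subset\overline G$. Hence $c\in v[y]$ for every $y$ in the
connected set $Y:=\hat f(\pi_G(I))$. The elements of $\hat D$ contained in a
given component of $\C\setminus\sigma$ form an open subset of $\hat D$. As $Y$
meets both of these disjoint open sets, some $y\in Y$ belongs to neither. This
$y$ meets $\sigma$.
\end{proof}

The next lemma is the usual length--area estimate for circle domains. Let
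$B\subset\C$ be a closed disk of radius $R$, and let $h$ be either the distance
from the center of $B$ or a real linear function with $|\nabla h|=1$. The sets
$\sigma_t:=\{w\in B:h(w)=t\}$ are thus concentric circles or parallel chords.

\begin{lemma}\label{lem:lengtharea}
Let $v$ be a test function on a circle domain $D$ that attains both $0$ and $1$
on $\sigma_t$ for every $t$ in an interval $T$ of length $s\le R$. Then
\[
\En(v;W)\ge\frac{s^2}{20R^2},\quad\text{where }W:=\bigcup_{t\in T}\sigma_t .
\]
\end{lemma}

\begin{proof}
The curve $\sigma_t$ is divided into finitely many connected pieces: the
non-empty sets $\sigma_t\cap q$ with $q\in\mathcal C(D)$, and the components $J$
of $\sigma_t\cap D$. Assign to them the intervals $\conv v[q]$ and
$\overline{v(J)}$, respectively, where $\conv$ denotes the convex hull. The
intervals of adjacent pieces intersect, so together the intervals cover
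$[0,1]$. Thus, for almost every $t\in T$,
\[
1\le\int_{\sigma_t\cap D}|\nabla v|\,|dw|+\sum_{q\cap\sigma_t\ne\emptyset}\osc_qv .
\]
With $s_q:=\min\{s,\diam(q)\}$, integration over $T$ gives
\[
s\le\int_{D\cap W}|\nabla v|\,dA+\sum_{q\cap W\ne\emptyset}s_q\osc_qv .
\]
Each $q$ in the sum contains a disk of diameter $s_q$ that meets $W$. These
disks are disjoint and lie in a disk of radius $2R$, so $\sum s_q^2\le16R^2$.
The Cauchy--Schwarz inequality now gives $s^2\le(\pi+16)R^2\En(v;W)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

After scaling we may assume that $\hatc\setminus\Omega\subset\D(0,1)$. By
\eqref{eq:packing}, only finitely many $p\in\mathcal C(\Omega)$ have diameter at
least $1/j$. The complement of their union is a finitely connected domain
$\Omega_j\supset\Omega$, which satisfies \eqref{eq:unc} and \eqref{eq:packing}
with the same constants. Koebe's theorem \cite{Koe20} says that every finitely
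connected domain is conformally equivalent to a circle domain. So there are
conformal maps $f_j\colon\Omega_j\to D_j$ onto circle domains, which we
normalize by $f_j(z)=z+O(1/z)$ at $\infty$.

A conformal map of $\{|z|>1\}$ with this normalization omits only values in
$\overline\D(0,2)$; see \cite[Chapter 1]{Pom75}. Together with the maximum
principle for $f_j(z)-z$ in $\{|z|\ge1\}$, this gives
\begin{equation}\label{eq:bounds}
\C\setminus f_j(\Omega)\subset\overline\D(0,2)\quad\text{and}\quad
|f_j(z)-z|\le3\ \text{ for }z\in\Omega_j\cap\C .
\end{equation}
By the theorems of Montel and Hurwitz, a subsequence, still denoted $(f_j)$,
converges locally uniformly in $\Omega$ to a conformal map
$f\colon\Omega\to D$ fixing $\infty$. By Rouch\'e's theorem, each point of $D$
has a neighborhood that lies in $f_j(\Omega)$ for all large $j$. Therefore
\begin{equation}\label{eq:kernel}
\text{subsequential Hausdorff limits of sets }K_j\subset\C\setminus f_j(\Omega)
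\text{ do not meet }D.
\end{equation}

Fix $p\in\mathcal C(\Omega)$. For large $j$, $p$ is an element of
$\hat\Omega_j$, and $q_j:=\hat f_j(p)$ is a closed disk or a point. Passing to a
further subsequence, which does not change $f$, we may assume that $q_j$
converges to a closed disk or point $q$. If $p$ is a point, then so are $q_j$
and $q$. Since $p$ is arbitrary, Theorem \ref{thm:main} follows from the two
claims
\begin{gather}
\hat f(p)=q,\label{eq:claim1}\\
\text{if $p\in\mathcal C_N(\Omega)$, then $q$ is not a point.}\label{eq:claim2}
\end{gather}

Both rest on the following key estimate, which is proved in Section
\ref{sec:key}. We write $A_t:=\{z\in\C:\dist(z,A)<t\}$.

\begin{theorem}\label{thm:key}
Let $G$ be a finitely connected $\varepsilon$-UNC-domain without point
components for which \eqref{eq:packing} holds, and put
$M:=10^8N\varepsilon^{-6}$. For every non-empty compact $A\subset\C$ and every
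$r>0$ there is a test function $u$ on $G$ such that $u=1$ on $G\cap A_r$, $u=0$
on $G\setminus A_{4r}$, and
\[
\En(u)\le Mr^{-2}\area(A_{5r}).
\]
\end{theorem}

\begin{proof}[Proof of \eqref{eq:claim1}]
It is enough to show that $\partial\hat f(p)\subset q$. Indeed, then
$\hat f(p)\subset q$ by convexity, and equality holds because $q$ is connected
and does not meet $D$, by \eqref{eq:kernel}.

Suppose that $w\in\partial\hat f(p)\setminus q$, and choose a closed strip $S$
of width $0<s\le1$ that separates $w$ from $q$. There are $z_m\in\Omega$ with
$f(z_m)\to w$. Since $\hat f$ is a homeomorphism, we may assume that
$z_m\to a\in p$.

Fix $n\in\mathbb N$. We choose radii $r_1=1/4$ and $0<r_{i+1}\le r_i/8$ so that
every component $p'\ne p$ that meets $\overline\D(a,4r_{i+1})$ lies in
$\D(a,r_i)$. This is possible because the components $p'\ne p$ of diameter at
least $r_i/2$ are finite in number and do not contain $a$. Next we fix
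$z=z_m\in\D(a,r_n)$, and then a large $j$, so that $S$ separates $f_j(z)$ from
$q_j$.

Let $u_i$ be given by Theorem \ref{thm:key} for $G=\Omega_j$, $A=\{a\}$ and
$r=r_i$, and put $u:=(u_1+\dots+u_n)/n$. The gradients of the $u_i$ are
supported in disjoint annuli. By the choice of the radii, each
$p'\in\mathcal C(\Omega_j)\setminus\{p\}$ has $\osc_{p'}u_i\ne0$ for at most one
$i$. Hence
\begin{equation}\label{eq:small}
\int_{\Omega_j}|\nabla u|^2\,dA+\sum_{p'\ne p}(\osc_{p'}u)^2
\le\frac1{n^2}\sum_{i=1}^n\En(u_i)\le\frac{25\pi M}{n}.
\end{equation}

Let $v:=u\circ f_j^{-1}$. Since $u=1$ near the segment $[z,a]$, Lemma
\ref{lem:crossing} shows that $v$ attains $1$ on every line in $S$. Since $u=0$
outside $\D(0,2)$, \eqref{eq:bounds} shows that $v$ is defined and equal to $0$
outside $\D(0,5)$. So Lemma \ref{lem:lengtharea} applies to
$W:=S\cap\overline\D(0,5)$. As $W$ does not meet $q_j$, we get from
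\eqref{eq:invariance} and \eqref{eq:small} that
\[
s^2/500\le\En(v;W)\le25\pi M/n .
\]
This is false for large $n$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:claim2}]
Suppose that $p$ is non-trivial and $q=\{w_0\}$. Join two distinct points of
$p$ to the circle $\{|z|=7\}$ by disjoint segments $I_0$ and $I_1$. Theorem
\ref{thm:key}, with $A=I_1$ and $r=\dist(I_0,I_1)/5$, gives test functions $u_j$
on $\Omega_j$ that equal $0$ near $I_0$ and $1$ near $I_1$, and satisfy
$\En(u_j)\le M'$ with $M'$ independent of $j$. Let $v_j:=u_j\circ f_j^{-1}$. By
\eqref{eq:bounds}, $f_j$ maps $\{|z|=7\}$ outside $\overline\D(w_0,1)$. So, by
Lemma \ref{lem:crossing}, $v_j$ attains $0$ and $1$ on $\partial\D(w_0,t)$
whenever $t\le1$ and $q_j\subset\D(w_0,t)$.

For each $t>0$ there is $0<t'<t/4$ such that, for all large $j$, every element
of $\mathcal C(D_j)$ that meets $\overline\D(w_0,t')$ lies in $\D(w_0,t/2)$.
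Otherwise a subsequence of complementary disks of diameter at least $t/4$ would
converge to a disk containing $w_0$. By \eqref{eq:kernel} this disk would not
meet $D$, whereas $\{w_0\}\in\mathcal C(D)$ by \eqref{eq:claim1}.

Given $n$, put $t_1:=1$ and $t_{i+1}:=t_i'$, and consider the disjoint annuli
\[
W_i:=\{w:\ t_i/2\le|w-w_0|\le t_i\},\quad 1\le i\le n .
\]
For large $j$, no element of $\mathcal C(D_j)$ meets two of them, and
$q_j\subset\D(w_0,t_n/2)$. Lemma \ref{lem:lengtharea} gives
\[
n/80\le\sum_{i=1}^n\En(v_j;W_i)\le\En(v_j)\le M',
\]
which is again false for large $n$.
\end{proof}

\section{Proof of the key energy estimate, Theorem \ref{thm:key}}\label{sec:key}

Let $G$, $A$ and $r$ be as in the theorem. We write $d_p:=\diam(p)$ and set
\[
\mathcal P:=\{p\in\mathcal C(G):\ d_p<r,\ p\cap\overline{A_{4r}}\ne\emptyset\},
\qquad\delta:=\frac{\varepsilon^2}{32},\qquad\eta:=\frac{\delta}{108N}.
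\]

\subsection{Triangles, pockets and contractions}

For $p\in\mathcal P$, let $o_p$ be the centroid of $\triangle_p$. By
\eqref{eq:unc}, every height of $\triangle_p$ is at least $2\varepsilon d_p$.
So the distance from $o_p$ to the line through any edge is at least
$\frac23\varepsilon d_p$. In particular,
\begin{equation}\label{eq:inside}
\D(o_p,3\delta d_p)\text{ lies in the interior of }\triangle_p .
\end{equation}
For an edge $e$ of $\triangle_p$, the \emph{pocket} $E_{p,e}$ is the union of
$p\cup e$ and the bounded components of $\C\setminus(p\cup e)$. Note that
$E_{p,e}\subset\conv(p)$.

\begin{lemma}\label{lem:pockets}
The three pockets of $p$ cover $\triangle_p$.
\end{lemma}

\begin{proof}
Janiszewski's theorem \cite[Section 1.1]{Pom92} states that if two compact sets
in $\hatc$ have connected intersection, and two points outside them are
separated by neither set, then these points are not separated by the union.

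Let $e,e',e''$ be the edges, and suppose that $z$ lies in no pocket. Then none
of $p\cup e$, $p\cup e'$, $p\cup e''$ contains $z$ or separates it from
$\infty$. Any two of these sets intersect exactly in $p$, because the vertices
lie in $p$. Applying the theorem twice, we see that $p\cup\partial\triangle_p$
does not separate $z$ from $\infty$. Hence $z\notin\triangle_p$.
\end{proof}

\begin{lemma}\label{lem:Phi}
For each edge $e$ of $\triangle_p$ there is a $1$-Lipschitz map
$\Phi=\Phi_{p,e}\colon\C\to\C$ such that
\begin{itemize}
\item[(i)] $\Phi(w)=w$ if $\dist(w,e)\le2\delta d_p$,
\item[(ii)] $\Phi$ is $(1-\eta)$-Lipschitz on $\D(o_p,3\delta d_p)$,
\item[(iii)] $|\Phi(w)-w|\le2\eta d_p$ for $w\in\conv(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $d_p=1$. Let $y$ be the orthogonal projection of $o_p$ to
the line through $e$. For $x\in e$ we have $|x-y|\le|x-o_p|\le1$, so
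Pythagoras' theorem gives
\[
|x-o_p|-|x-y|=\frac{|o_p-y|^2}{|x-o_p|+|x-y|}\ge\frac{2\varepsilon^2}{9}>7\delta .
\]
Thus, if $|w-x|\le2\delta$ and $|w'-o_p|<3\delta$, then
\[
|w-y|\le|x-y|+2\delta<|x-o_p|-5\delta\le|w-w'| .
\]
This says that the map $P$ which is the identity on
$\{w:\dist(w,e)\le2\delta\}$ and equals $y$ on $\D(o_p,3\delta)$ is well
defined and $1$-Lipschitz. By Kirszbraun's theorem \cite{Kir34}, every
$1$-Lipschitz map from a subset of $\C$ to $\C$ has a $1$-Lipschitz extension to
$\C$. We extend $P$ and set
\[
\Phi(w):=(1-\eta)w+\eta P(w).
\]
Then $\Phi$ is $1$-Lipschitz and satisfies (i) and (ii). For $w\in\conv(p)$ and
$x\in e$ we have $|P(w)-w|\le|P(w)-P(x)|+|x-w|\le2$, which gives (iii).
\end{proof}

We record a consequence of the packing condition.

\begin{lemma}\label{lem:packing}
For $z\in\C$ and $t>0$, the diameters of the components $p\in\mathcal P$ with
$z\in\conv(p)$ and $d_p\le t$ have sum at most $18Nt$.
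\end{lemma}

\begin{proof}
If $z\in\conv(p)$ and $\tau/2<d_p\le\tau$, then $p$ meets
$\overline\D(z,\tau)$. This disk is covered by nine open disks of radius
$\tau/2$, so there are at most $9N$ such $p$ by \eqref{eq:packing}. Now sum
over $\tau=t,t/2,t/4,\dots$.
\end{proof}

\subsection{Construction of the map \texorpdfstring{$U$}{U}}

List all pairs $(p,e)$, where $p\in\mathcal P$ and $e$ is an edge of
$\triangle_p$, as $(p_1,e_1),\dots,(p_L,e_L)$, in such a way that the diameters
$d_k:=d_{p_k}$ are non-decreasing. Let $o_k$, $E_k$ and $\Phi_k$ be the
centroid, the pocket and the map of the $k$th pair. We define maps
$U_k\colon\C\to\C$ by $U_0(z):=z$ and
\[
U_k(z):=\begin{cases}
\Phi_k(U_{k-1}(z)),& z\in E_k,\\
U_{k-1}(z),& z\notin E_k,
\end{cases}
\]
and put $U:=U_L$; if $\mathcal P$ is empty, then $U$ is the identity. Note that
the case is decided by the position of $z$, not by that of $U_{k-1}(z)$.

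\begin{lemma}\label{lem:displacement}
We have $|U_k(z)-z|\le\delta d_k$ for all $z\in\C$ and $1\le k\le L$.
\end{lemma}

\begin{proof}
If $z\in E_i$, then Lemma \ref{lem:Phi} gives
\[
|U_i(z)-z|\le|\Phi_i(U_{i-1}(z))-\Phi_i(z)|+|\Phi_i(z)-z|
\le|U_{i-1}(z)-z|+2\eta d_i .
\]
Each component occurs in three pairs, so by Lemma \ref{lem:packing}
\[
|U_k(z)-z|\le2\eta\sum_{i\le k,\ z\in E_i}d_i\le2\eta\cdot3\cdot18Nd_k=\delta d_k .
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $X\subset\C\setminus p_k$ be connected, with $\diam X\le\delta d_k$. Then
\[
\diam U_k(X)\le\diam U_{k-1}(X).
\]
If in addition $X\subset\D(o_k,2\delta d_k)$ and $X$ meets $E_k$, then
\[
\diam U_k(X)\le(1-\eta)\diam U_{k-1}(X).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:displacement}, $U_{k-1}$ moves points by at most
$\delta d_k$. If $X$ meets $e_k$, then $U_{k-1}(X)$ lies within distance
$2\delta d_k$ of $e_k$, so $U_k=U_{k-1}$ on $X$ by Lemma \ref{lem:Phi}(i).
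Otherwise $X$ lies in one component of $\C\setminus(p_k\cup e_k)$. Then either
$X\cap E_k=\emptyset$ and $U_k=U_{k-1}$ on $X$, or $X\subset E_k$ and
$U_k=\Phi_k\circ U_{k-1}$ on $X$. The first claim follows.

Under the additional assumptions, $X$ misses $e_k$ by \eqref{eq:inside}, so
$X\subset E_k$. Since $U_{k-1}(X)\subset\D(o_k,3\delta d_k)$, Lemma
\ref{lem:Phi}(ii) gives the second claim.
\end{proof}

Applying the first claim to short segments $X\subset G$, for $k=1,\dots,L$, we
see that
\begin{equation}\label{eq:lipschitz}
U\text{ is locally $1$-Lipschitz in }G\cap\C .
\end{equation}

\subsection{Oscillation of \texorpdfstring{$U$}{U}}

For each $q\in\mathcal P$, fix a connected open set $X_q\supset q$ that meets no
other element of $\mathcal P$ and has diameter at most $2d_q$.

\begin{proposition}\label{prop:sum}
We have
\[
\sum_{q\in\mathcal P}\bigl(\diam U(X_q)\bigr)^2\le\frac{26}{\eta\delta^2}\area(A_{5r}).
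\]
\end{proposition}

\begin{proof}
For $p\in\mathcal P$ let $B_p:=\D(o_p,\delta d_p)$, so that
$B_p\subset\conv(p)\subset A_{5r}$. We say that $p$ \emph{shields} $q$ if
\[
B_p\cap B_q\ne\emptyset\quad\text{and}\quad\delta d_p\ge2d_q ,
\]
and denote by $\nu(q)$ the number of $p\in\mathcal P$ that shield $q$. We claim
that
\begin{equation}\label{eq:decay}
\diam U(X_q)\le6(1-\eta)^{\nu(q)}d_q .
\end{equation}

Let $m$ be the largest index with $\delta d_m<2d_q$. By Lemma
\ref{lem:displacement},
\[
\diam U_m(X_q)\le2d_q+2\delta d_m\le6d_q .
\]
For $k>m$ we have $p_k\ne q$ and $\diam X_q\le\delta d_k$, so by Lemma
\ref{lem:shrink} the $k$th step does not increase the diameter of the image of
$X_q$. Now suppose that $p$ shields $q$. A point of $B_p\cap B_q$ lies in
$\conv(q)$, hence within distance $2d_q\le\delta d_p$ of every point of $X_q$.
Thus $X_q\subset\D(o_p,2\delta d_p)\subset\triangle_p$. By Lemma
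\ref{lem:pockets}, $X_q$ meets a pocket $E_k$ with $p_k=p$. Here $k>m$, and by
Lemma \ref{lem:shrink} the $k$th step gains the factor $1-\eta$. This proves
\eqref{eq:decay}.

Fix $z\in\C$, and let $q_1,\dots,q_l$ be the elements $q\in\mathcal P$ with
$z\in B_q$, in order of non-increasing diameter. Those among $q_1,\dots,q_i$
that do not shield $q_i$ have diameters between $d_{q_i}$ and
$2d_{q_i}/\delta$. By Lemma \ref{lem:packing} there are at most
$36N/\delta=1/(3\eta)$ of them, so $\nu(q_i)\ge i-1/(3\eta)$. Since
$(1-\eta)^{1/(3\eta)}\ge2/3$ by Bernoulli's inequality, \eqref{eq:decay} gives
$\diam U(X_{q_i})\le9(1-\eta)^id_{q_i}$. Consequently,
\[
\sum_{q\in\mathcal P}\Bigl(\frac{\diam U(X_q)}{d_q}\Bigr)^2\chi_{B_q}(z)
\le81\sum_{i=1}^\infty(1-\eta)^{2i}\le\frac{81}{\eta}.
\]
Integrate over $z\in A_{5r}$, and use $\area(B_q)=\pi\delta^2d_q^2$ and
$81/\pi<26$.
\end{proof}

\subsection{The test function and its energy}

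Let $\varphi\colon\C\to[0,1]$ be a $(1/r)$-Lipschitz function that equals $1$
on $A_{2r}$ and $0$ outside $A_{3r}$. We define
\[
u:=\varphi\circ U\ \text{ on }G\cap\C,\qquad u(\infty):=0 .
\]
By Lemma \ref{lem:displacement}, $U$ moves points by less than $r$. So $u=1$ on
$G\cap A_r$ and $u=0$ on $G\setminus A_{4r}$. By \eqref{eq:lipschitz}, $u$ is a
test function and
\[
\int_G|\nabla u|^2\,dA\le r^{-2}\area(A_{5r}).
\]

Components that miss $\overline{A_{4r}}$ have oscillation zero. For
$q\in\mathcal P$ we have $\osc_qu\le r^{-1}\diam U(X_q)$. Every remaining
component $p$ has $d_p\ge r$ and contains a point $z_p\in\overline{A_{4r}}$. The
disks $\D(z_p,r)$ lie in $A_{5r}$, and by \eqref{eq:packing} no point belongs to
more than $N$ of them. So there are at most $Nr^{-2}\area(A_{5r})$ such
components, each with $\osc_pu\le1$. Proposition \ref{prop:sum} now gives
\[
\En(u)\le\Bigl(1+N+\frac{26}{\eta\delta^2}\Bigr)\frac{\area(A_{5r})}{r^2}
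\le10^8N\varepsilon^{-6}\,\frac{\area(A_{5r})}{r^2}.
\]
This proves Theorem \ref{thm:key}, and with it Theorem \ref{thm:main}. \qed

\begin{thebibliography}{HPR26}

\bibitem[ER24]{ER24}
B. Esmayli and K. Rajala,
\emph{Conformal uniformization of domains bounded by quasitripods},
arXiv:2401.08485.

\bibitem[HS93]{HS93}
Z.-X. He and O. Schramm,
\emph{Fixed points, Koebe uniformization and circle packings},
Ann. of Math. (2) \textbf{137} (1993), 369--406.

\bibitem[HPR26]{HPR26}
S. Heikkil\"a, A. Pandey, and K. Rajala,
\emph{Transboundary modulus for general exponents I: potential function},
arXiv:2612.05858.

\bibitem[KN26]{KN26}
C. Karafyllia and D. Ntalampekos,
\emph{Koebe uniformization, John domains, and transboundary modulus},
arXiv:2609.31216.

\bibitem[Kir34]{Kir34}
M. D. Kirszbraun,
\emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen},
Fund. Math. \textbf{22} (1934), 77--108.

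\bibitem[Koe20]{Koe20}
P. Koebe,
\emph{Abhandlungen zur Theorie der konformen Abbildung. VI},
Math. Z. \textbf{7} (1920), 235--301.

\bibitem[LR26]{LR26}
C. Li and K. Rajala,
\emph{Conformal uniformization of uniformly non-collinear domains},
arXiv:2611.41295.

\bibitem[Ope26]{Ope26}
OpenAI,
\emph{Koebe's circle-domain conjecture},
preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Pom75]{Pom75}
Ch. Pommerenke,
\emph{Univalent functions},
Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem[Pom92]{Pom92}
Ch. Pommerenke,
\emph{Boundary behaviour of conformal maps},
Springer, Berlin, 1992.

\bibitem[Sch95]{Sch95}
O. Schramm,
\emph{Transboundary extremal length},
J. Anal. Math. \textbf{66} (1995), 307--329.

\end{thebibliography}

\end{document}
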